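\documentclass[aps,a4paper,onecolumn]{revtex4}

\usepackage{amsmath,amssymb}

\begin{document}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}

\title{Breaktime of the WKB Propagation of Gaussian Wavepackets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how long standard time-dependent WKB theory can propagate a Gaussian wavepacket when the classical manifold keeps folding. We consider kicked maps, among them the kicked harmonic oscillator, subject to an arbitrarily weak smooth random force. We prove that the mean square error of the sum over real trajectories lies between two constant multiples of $\hbar^{1/3}t$, up to an initial error that vanishes with $\hbar$. The breaktime is therefore of order $\hbar^{-1/3}$. No hyperbolicity is assumed, no trajectory is discarded, and caustics are left uncorrected.
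\end{abstract}

\maketitle

{\em Introduction}.
Time-dependent WKB theory (TDWKB) builds a wavefunction from a Lagrangian manifold carried by the classical dynamics \cite{berry79,littlejohn92}. Maia, Nicacio, Vallejos and Toscano \cite{maia08} observed that chaotic stretching soon turns a Gaussian wavepacket into a state of this kind, so that real trajectories suffice to propagate it. They tested this numerically over six periods of the kicked harmonic oscillator (KHO). They left open whether the scheme fails after a logarithmic time or after a power of $1/\hbar$, a question with a long history \cite{tomsovic91,silvestrov02}. By estimating the part of the manifold spoiled by folds of area less than $\hbar$, Sep\'ulveda, Tomsovic and Heller had argued heuristically for a breaktime $\hbar^{-1/3}$ in smooth chaotic maps \cite{sepulveda92}.

The error bounds available for wavepackets in chaotic systems concern logarithmic times \cite{combescure97,hagedorn00}. This includes the descriptions of the passage to a WKB state by Schubert, Vallejos and Toscano \cite{schubert12} and, recently, by Taboada \cite{taboada26}. Longer times have been reached in uniformly hyperbolic systems. Schubert \cite{schubert07} controlled WKB states on unstable manifolds of surfaces of constant negative curvature up to $t\sim\hbar^{-1/2}$, and Faure and Tsujii \cite{faure15} obtained long-time trace formulas for a special quantization of Anosov maps. In those systems unstable manifolds do not form sharp folds. Polynomial times are also known for open systems \cite{hernandez23,galkowski24}, but there one approximates the averaged state, from which decoherence has removed the interference.

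Here we prove the $\hbar^{-1/3}$ law, from above and from below, for kicked systems with a weak random force. To our knowledge this is the first error bound for TDWKB at polynomial times in the presence of proliferating folds. Exact and semiclassical wavefunctions are compared for the same realization of the force, with all their phases. Only the squared error is averaged.

\vspace{1pc}
{\em TDWKB approach}.
We study the unitary evolution on $L^2(\mathbb{R})$
\be
\label{map}
\psi_n(x)=\frac{1}{\sqrt{2\pi i\hbar}}\int dq\;
e^{i[V_n(q)-qx]/\hbar}\,\psi_{n-1}(q)\;,\qquad
V_n(q)=V(q)+\int_0^q f_n(s)\,ds\;.
\ee
Here $V$ is any smooth real function whose derivatives of orders two, three and four are bounded. The KHO with period $\tau$ takes this form, with $V=q^2\cos\tau-K\sin\tau\cos q$, after conjugating by a quadratic phase and renaming $\hbar\sin\tau$ as $\hbar$. (Reference~\cite{maia08} has $K=2$, $\tau=\pi/3$.) The standard map on the plane has $V=q^2-K\cos q$. The forces $f_n$ are independent centered Gaussian processes with
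\be
\E f_n(q)f_n(q')=\varepsilon^2G(q-q')\;,\qquad
G(u)=e^{-u^2/2}\;,\qquad 0<\varepsilon\le1\;.
\ee
Other correlation lengths reduce to this one by rescaling $q$. The initial state is $\psi_0=Ae^{iS/\hbar}$, with
\be
\label{initial}
A(q)=(\beta/\pi\hbar)^{1/4}e^{-\beta(q-q_c)^2/2\hbar}\;,\qquad
S(q)=p_c(q-q_c)+\alpha(q-q_c)^2/2\;.
\ee

Iterating (\ref{map}) expresses $\psi_t(x)$ as an integral over paths $Q=(q_1,\dots,q_t)$, with $q_{t+1}=x$ and action
\be
\Phi(Q)=S(q_1)+\sum_{n=1}^t\,[V_n(q_n)-q_nq_{n+1}]\;.
\ee
Stationary paths obey $q_{n+1}+q_{n-1}=V_n'(q_n)$, where $q_0\equiv-S'(q_1)$. They are the real trajectories that start on $p=S'(q)$. The Hessian $H$ of $\Phi$ is a Jacobi matrix, meaning here a tridiagonal matrix with off-diagonal entries $-1$. Its diagonal is $V_n''(q_n)+\alpha\delta_{n1}$, and $\det H=dx/dq_1$. The primitive TDWKB state is
\be
\label{wkb}
\chi_t(x)=\sum_{Q:\,\nabla\Phi=0}
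\frac{A(q_1)\,e^{i\Phi(Q)/\hbar}}{\Delta(H)}\;,\qquad
\Delta(H)=|\det H|^{1/2}e^{i\pi\nu/2}\;,
\ee
the Maslov index $\nu$ being the number of negative eigenvalues of $H$. We extend $\Delta$ to complex symmetric matrices with ${\rm Im}\,H\ge0$ as the product of the square roots of the eigenvalues, taken with arguments in $[0,\pi/2]$. This extension is continuous, and holomorphic for ${\rm Im}\,H>0$.

We write $\ell=\hbar^{1/3}$, and $\rho$ for the centered normal density of variance $\varepsilon^2$. Constants are positive and independent of $\hbar$, $t$, $p_c$, $q_c$. The constants $C$ and $1/c$, and those implied by $O(\cdot)$, may change from line to line and are at most polynomial in $1/\varepsilon$. No such claim is made for constants with a subscript, which occur only in lower bounds.

Our first result concerns packets that are already stretched.

\medskip
{\bf Theorem 1.} {\em Uniformly in $|\alpha|\le1$, $0<\beta\le1$ and $1\le t\le c/\ell$,
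\be
\label{main}
\E\|\psi_t-\chi_t\|^2=\ell\,\kappa_t+O(\beta+\hbar^{1/2}t+\ell^2t^2)\;.
\ee
The coefficient $\kappa_t$, given by Eq.~(\ref{kappa}), satisfies $0\le\kappa_t\le Ct$, and $\kappa_t\ge c_0t$ if $\beta\le\ell t$. Consequently, for $\ell t\le c_2$,}
\be
\label{twosided}
c_1\ell t-C_1\beta\;\le\;\E\|\psi_t-\chi_t\|^2\;\le\;C(\ell t+\beta)\;.
\ee

For an ordinary coherent state $\beta$ is not small, and the dynamics must supply the stretching \cite{maia08,taboada26}. We first evolve the packet as a Gaussian, expanding each $V_n$ to second order about its center \cite{heller75}. This gives states of the form (\ref{initial}), up to a phase, with parameters $\alpha_n,\beta_n$. At the first time $T$ with $\beta_T\le\hbar^{1/4}$ we switch, once and for all, to the sum (\ref{wkb}). Call the resulting state $\psi_t^{\rm sc}$.

\medskip
{\bf Theorem 2.} {\em Fix $\alpha\in\mathbb{R}$ and $\beta>0$, on which constants may now depend. For small $\hbar$ we have $\E T\le C|\log\hbar|$ and, for $t\le c_2\hbar^{-1/3}$,}
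\be
\label{coherent}
c_3\hbar^{1/3}t-C_3\hbar^{1/4}\log^2\hbar
\;\le\;\E\|\psi_t-\psi_t^{\rm sc}\|^2\;\le\;
C\,(\hbar^{1/3}t+\hbar^{1/4}\log^2\hbar)\;.
\ee
{\em The upper bound holds for all $t\le c\,\hbar^{-1/3}$.}

\medskip
Thus the mean square error crosses any small fixed threshold at a time of order $\hbar^{-1/3}$. Since $C$ is polynomial in $1/\varepsilon$, the scheme remains accurate for a power of $1/\hbar$ even if the noise vanishes in the classical limit as $\varepsilon=\hbar^a$, with $a>0$ small enough.

The proof starts from
\be
\label{split}
\E\|\psi_t-\chi_t\|^2=
\big(\E\|\chi_t\|^2-1\big)-2\,{\rm Re}\,\big(\E\langle\chi_t|\psi_t\rangle-1\big)\;.
\ee
We shall see that the overlap stays very close to one, and that the whole $\hbar^{1/3}$ effect is a growth of the norm of $\chi_t$. Both terms are controlled by expanding over subsets $I\subset\{1,\dots,t\}$ of the kicks, each element of $I$ costing a small factor.

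\vspace{1pc}
{\em Overlap with the exact state}.
We first show that
\be
\label{overlap}
\E\langle\chi_t|\psi_t\rangle=1+O(\beta+\hbar^{1/2}t)\;.
\ee
Change the integration variable from $x$ to the initial point $q=q_1$, as in initial value representations \cite{miller70}, and write the quantum path as $Q+u$. Then
\be
\label{ivr}
\langle\chi_t|\psi_t\rangle=\int dq\,A^2(q)\,
\frac{\Delta(H)}{(2\pi i\hbar)^{t/2}}\int du\;
e^{iu\cdot Hu/2\hbar}\,a(u_1)\prod_ne^{iR_n(u_n)/\hbar}\;,
\ee
where $a(u)=A(q+u)/A(q)$ and $R_n$ is the remainder of the second order Taylor expansion of $V_n$ at $q_n$.

We replace $H$ by $H+i\delta$ and prove bounds uniform in $0<\delta\le1$. The limit $\delta\to0$ then follows by dominated convergence. Indeed, $\delta$ inserts Gaussian cutoffs between the steps (\ref{map}). Each step, cutoff included, is bounded in the norm $\|\psi\|+\|q\psi\|+\|\psi'\|$, which controls $\sup|\psi|$. The bound is a multiple of $1+\sup_q|f_n(q)|/(1+|q|)$, which has all moments.

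For fixed $q$ the point $q_n$ depends only on earlier kicks. By stationarity the processes $f_n(q_n+\cdot)$ are independent copies of $f_1$. Decompose
\be
f_n(q_n+s)=(y_n+z_ns)\,G(s)+f_n^\perp(s)\;,
\ee
where $y_n=f_n(q_n)$, $z_n=f_n'(q_n)$ and $f_n^\perp$ are independent, and $y_n,z_n$ have density $\rho$. The $y$'s fix the trajectory, and the $z$'s are added to the diagonal of $H$. Averaging over $f_n^\perp$ replaces $e^{iR_n/\hbar}$ by
\be
1+b_n(u)=\exp\Big\{\frac{i}{\hbar}\big[z_n(1-G(u)-u^2/2)+r_n(u)\big]
-\frac{v_\perp(u)}{2\hbar^2}\Big\}\;.
\ee
Here $r_n$ is real, independent of the $z$'s, and $|r_n|\le C(1+|y_n|)|u|^3$. The variance $v_\perp$ of $\int_0^uf_n^\perp$ is at most $Cu^6$ for $|u|\le1$, and at least $c|u|$ for $|u|\ge1$.

Put $\tilde b_1=ab_1+(a-1)$ and $\tilde b_n=b_n$ for $n>1$. Expand $\prod_n(1+\tilde b_n)=\sum_I\prod_{n\in I}\tilde b_n$. The empty set contributes exactly $1$. For other $I$ the integral over $u_n$, $n\notin I$, is Gaussian and leaves
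\be
\label{term}
\frac{\Delta(H+i\delta)}{\Delta(H_{I^c}+i\delta)}
\int e^{iu_I\cdot Bu_I/2\hbar}\prod_{n\in I}
e^{iz_nu_n^2/2\hbar}\,\tilde b_n(u_n)\frac{du_n}{\sqrt{2\pi i\hbar}}\;.
\ee
The matrix $H_{I^c}$ is $H$ without the rows and columns in $I$. The matrix $B$ is the Schur complement with the $z_n$, $n\in I$, set to zero, so ${\rm Im}\,B>0$.

In the average over $z_n$, $n\in I$, we shift the contour to $z_n+i\varepsilon$. This is allowed by the analyticity of $\Delta$, and $|\rho(z+i\varepsilon)|=e^{1/2}\rho(z)$. After the shift $|e^{iz_nu^2/2\hbar}b_n(u)|$ is at most $C(1+|y_n|+|z_n|)$ times
\be
\label{bbound}
\Big(\frac{|u|^3}{\hbar}+\frac{u^6}{\hbar^2}\Big)e^{-\varepsilon u^2/4\hbar}
\quad(|u|\le1)\;,\qquad
e^{-c|u|/\hbar^2}+e^{-\varepsilon u^2/2\hbar}\quad(|u|>1)\;.
\ee
The integral of this function is $O(\hbar)$, so each $b_n$ costs $C\hbar^{1/2}$.

The prefactor in (\ref{term}) is handled by fractional moments, as in localization theory \cite{aizenman93}. The determinant of a Jacobi matrix with diagonal $h_n$ is an entry of the product of the transfer matrices
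$\big(\begin{smallmatrix}h_n&-1\\1&0\end{smallmatrix}\big)$.
A site $n\in I$ contributes a matrix of norm at most $C(1+|z_n|)$. The complement of $I$ consists of at most $|I|+1$ intervals $[j,k]$, and $\det(H_{I^c}+i\delta)$ is the product of their determinants $\det_{[j,k]}$. The transfer matrix across $[j,k]$, divided by $\det_{[j,k]}$, has entries
\[
1\;,\qquad
-\frac{\det_{[j+1,k]}}{\det_{[j,k]}}\;,\qquad
\frac{\det_{[j,k-1]}}{\det_{[j,k]}}\;,\qquad
-\frac{\det_{[j+1,k]}}{\det_{[j,k]}}\,\frac{\det_{[j+1,k-1]}}{\det_{[j+1,k]}}\;,
\]
the last being zero if $j=k$. Each ratio has the form $1/(z-\xi)$, where $z$ belongs to the deleted site and $\xi$ does not depend on it. Moreover $\sup_{\xi\in\mathbb{C}}\E|z-\xi|^{-1/2}\le C$. Averaging over $z_j$ and then $z_k$, and using the independence of different intervals, we find that the modulus of the shifted prefactor, multiplied by $\prod_{I}(1+|y_n|+|z_n|)$, has mean at most $C^{|I|}$. This is uniform in $q$.

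Finally we integrate over $q$, using $\int A^2a\,dq\le1$ and
\[
\int A^2|a(u)-1|\,dq\le|u|\,\|A'\|\le C(\beta/\hbar)^{1/2}|u|\;.
\]
Thus $a-1$ costs $C\beta^{1/2}\le C$. For $I=\{1\}$ the rest of the integrand is even in $u$, and we may replace $a-1$ by its even part. The last bound then improves to $u^2\|A''\|\le C\beta u^2/\hbar$, and the cost to $C\beta$. The nonempty sets add up to at most $C\beta+C[(1+C\hbar^{1/2})^t-1]$, which proves (\ref{overlap}).

\vspace{1pc}
{\em Interference between branches}.
The diagonal terms of $\|\chi_t\|^2$ sum to $\int A^2=1$. Hence $\Omega=\E\|\chi_t\|^2-1$ is a sum over pairs $Q\ne Q'$ of trajectories with a common endpoint. We evaluate it with two facts about a smooth Gaussian field $Z$ on an open set of $\mathbb{R}^N$, nondegenerate at each point \cite{azais09}. If $Z$ has more than $N$ components, it almost surely has no zeros. If it has $N$ components and almost surely no degenerate zeros, the Kac--Rice formula holds:
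\[
\E\sum_{Z(s)=0}g(s)=\int ds\;p_{Z(s)}(0)\;
\E\big[g(s)\,|\det Z'(s)|\;\big|\;Z(s)=0\big]\;.
\]
Here $p_{Z(s)}$ is the density of $Z(s)$, and the weight $g$ is a continuous function of $s$ and of continuous fields jointly Gaussian with $Z$. It may be complex if the formula is finite for $|g|$, which we check below.

We take $Z=(\nabla\Phi(Q),\nabla\Phi(Q'))$ at fixed $x$, and write $m=(Q+Q')/2$, $u=Q-Q'$. Its zeros are nondegenerate for almost every $x$, by Sard's theorem. Since $G$ has a positive Fourier transform, $Z$ is a nondegenerate field where all $u_n\ne0$. Other pairs almost surely do not occur. Indeed $Q\ne Q'$ forces $u_t\ne0$. If exactly $k\ge1$ of the $u_n$ vanish, the last of them imposes the further linear constraint $u_{n+1}+u_{n-1}=0$. There remain $2t-k$ nondegenerate equations in $2t-k-1$ unknowns.

Consider one kick. Dropping the index $n$, with $F=V_n'$ and $q,q'=m\pm u/2$, define
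\begin{align}
y&=\tfrac12[F(q)+F(q')]-V'(m)\;,&
z&=[F(q)-F(q')]/u-V''(m)\;,\nonumber\\
\zeta&=\tfrac12[F'(q)-F'(q')]\;,&
\eta&=\tfrac12[F'(q)+F'(q')]-[F(q)-F(q')]/u\;,\\
X&=\int_{q'}^qF-\tfrac12u\,[F(q)+F(q')]\;.\nonumber
\end{align}
The variables $(y,\zeta,X)$ involve only the even part of $f_n$ about $m$, and $(z,\eta)$ only the odd part. The two groups are therefore independent. Let $p_u(y,z)$ be the density of $(y,z)$.

The equations $Z=0$ read
\be
\label{pair}
m_{n+1}+m_{n-1}=V'(m_n)+y_n\;,\qquad H_0u=0\;,
\ee
where $m_0=-S'(m_1)$, $m_{t+1}=x$, and $H_0$ is the Jacobi matrix with diagonal $V''(m_n)+z_n+\alpha\delta_{n1}$. On their solutions $\Phi(Q)-\Phi(Q')=\sum_nX_n$, because the trapezoidal rule is exact for the quadratic part of $\Phi$. The two Hessians are $H_0+\eta\pm\zeta$, with $\eta,\zeta$ regarded as diagonal matrices. Changing variables from $(m_2,\dots,m_{t+1})$ to $(y_1,\dots,y_t)$, with unit Jacobian, we obtain
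\be
\label{kr}
\Omega=\int d\Lambda\;\prod_np_{u_n}(y_n,z_n)\;
\E\big[e^{i\sum X_n/\hbar}\,\Psi(\zeta)\;\big|\;y,z\big]\;,
\ee
where $z$ is determined by $H_0u=0$, and
\[
d\Lambda=A^2(m_1)\,e^{-\beta u_1^2/4\hbar}\,dm_1\prod_n\frac{dy_n\,du_n}{|u_n|}\;,
\qquad
\Psi(w)=\Delta(H_0+\eta+w^*)^*\,\Delta(H_0+\eta-w)\;.
\]

The Maslov phases now play an essential role. They make $\Psi$ holomorphic in each $w_n$ in the lower half plane, where it is continuous up to the real axis and polynomially bounded. Let $\mu=\E(X|y)$, $v={\rm Var}(X|y)$ and $\hbar D=-{\rm Cov}(X,\zeta|y)$. With $N=\int_0^uG$, Gaussian regression gives
\be
\label{vD}
v=2\varepsilon^2\Big[uN+G-1-\frac{N^2}{1+G}\Big]\;,\qquad
\hbar D=\varepsilon^2\,\frac{1-G^2-uGN}{1+G}\;.
\ee
We have $D\ge0$, since $uGN\le u^2G\le2G\sinh(u^2/2)=1-G^2$. Completing the square therefore moves each $\zeta_n$ into the half plane of analyticity:
\be
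\label{shifted}
\Omega=\int d\Lambda\;\prod_nk_{u_n}(y_n,z_n)\;\E\big[\Psi(w)\,\big|\,y,z\big]\;,
\qquad w=\zeta-iD\;,\qquad
k_u=p_u\,e^{i\mu/\hbar-v/2\hbar^2}\;.
\ee
The cancellations among exponentially many branches are now explicit in the factors $e^{-v/2\hbar^2}$.

These factors confine $u$ to the scale $\ell$. Let $g=V'''(m)+f_n''(m)$. Given $f_n(m)=y$, it is normal with mean $\bar g=V'''(m)-y$ and variance $2\varepsilon^2$. For $|u|\le1$, Taylor expansion gives
\begin{align}
\mu&=-\bar gu^3/12+O((1+|y|)u^4)\;,&
v&=\varepsilon^2u^6/72+O(|u|^7)\;,\nonumber\\
\E(\zeta|y)&=\bar gu/2+O((1+|y|)u^2)\;,&
\hbar D&=\varepsilon^2u^4/12+O(|u|^5)\;,\label{taylor}\\
\E(|\zeta|\,|\,y)&=O((1+|y|)|u|)\;,&
\E(|\eta|\,|\,z)&=O((1+|z|)u^2)\;,\nonumber
\end{align}
and $|p_u-\rho(y)\rho(z)|\le C|u|e^{-2|y|-2|z|}$. For all $u$,
\be
\label{global}
v\ge c\min(u^6,|u|)\;,\qquad p_u\le Ce^{C|u|-2|y|-2|z|}\;.
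\ee
The first bound holds because $v>0$ for $u\ne0$ and $v$ grows linearly. The second holds because $y$ has mean $O(|u|)$, $z$ has bounded mean, and both variances lie between $c/(1+u^2)$ and $1$. For $|u|>1$ the conditional means of $|\zeta|$ and $|\eta|$ are $O(|u|(1+|y|+|z|))$.

Put $\tilde k_u=k_u\E(iw|y)$. The leading terms in (\ref{taylor}) turn $k_u$ and $\tilde k_u$ into
\[
k_u^0=\rho(y)\rho(z)\,\E_g\,e^{-igu^3/12\hbar}\;,\qquad
\tilde k_u^0=\rho(y)\rho(z)\,\E_g\big[\tfrac{i}{2}gu\,e^{-igu^3/12\hbar}\big]\;.
\]
In the norm $\|k\|_*=\sup_{m,y,z}e^{|y|+|z|}|k|$ we then have
\begin{align}
&\sup_u\|k_u-k_u^0\|_*\le C\ell\;,\nonumber\\
&\int\frac{du}{|u|}\Big(\|k_u\E(|w|\,|\,y)\|_*+\|\tilde k_u^0\|_*\Big)\le C\ell\;,\label{site}\\
&\int\frac{du}{|u|}\Big(\|k_u\E(|\eta|\,|\,z)\|_*+\|\tilde k_u-\tilde k_u^0\|_*\Big)\le C\ell^2\;.\nonumber
\end{align}
To see this, set $u=\ell s$ for $|u|\le1$. By (\ref{taylor}), the norms in the three lines are bounded by a polynomial in $|s|$ times $e^{-cs^6}$, multiplied respectively by $\ell$, $|u|$ and $\ell|u|$. For $|u|>1$ they are all $O(\hbar^{-1}e^{-c|u|/\hbar^2})$, by (\ref{global}). In particular $|k_u|$ and $|k_u^0|$ lie below a fixed function of $(y,z)$ whose integral is at most $1+C\ell$.

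The kicks are still coupled through $H_0u=0$. We decouple them by a variant of the Kunz--Souillard change of variables \cite{kunz80}. For $I\ne\emptyset$ let $M_I=|\det(H_0)_{I^c}|$, and write $M_n$ when $I=\{n\}$. Fix $m$ and $u_I$. Where $M_I\ne0$, the equations $(H_0u)_n=0$, $n\notin I$, give a one-to-one correspondence between $u_{I^c}$ and $z_{I^c}$, up to null sets. Differentiating them gives $u_n\,dz_n=-(H_0\,du)_n$, so that
\be
\label{ks}
M_I\prod_{n\notin I}\frac{du_n}{|u_n|}=\prod_{n\notin I}dz_n\;.
\ee
Any integral against $M_I\,d\Lambda$ of a product of the one-kick bounds can thus be estimated kick by kick.

This also supplies the absolute convergence required for (\ref{kr}). Since $\det H_0=0$, expanding the determinants gives $|\Psi(\zeta)|\le\sum_{I\ne\emptyset}M_I\prod_I(|\eta_n|+|\zeta_n|)$. The equations of motion bound $\|u\|$ linearly in terms of $u_1$ and the increments $f_n(q_n)-f_n(q_n')$. Half of the Gaussian exponents of these variables therefore yields a factor $e^{-\delta\|u\|^2}$, with $\delta>0$ depending on all parameters. What remains of $p_u$ still obeys (\ref{global}), and (\ref{ks}) shows that the integral is finite. In particular $\E\|\chi_t\|^2<\infty$.

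\vspace{1pc}
{\em The contribution of folds}.
The zero eigenvalue of the Jacobi matrix $H_0$ is simple, with eigenvector $u$. Its principal minors of order $t-1$ therefore have a common sign, and
\be
\label{minors}
M_n=\frac{u_n^2}{\|u\|^2}\sum_jM_j\;,
\ee
where $\sum_jM_j$ is the modulus of the product of the other eigenvalues. Define
\[
L=\sum_nw_nM_n\;,\qquad
{\cal R}=\sum_n|\eta_n|M_n+\sum_{|I|\ge2}M_I\prod_{n\in I}(|\eta_n|+|w_n|)\;.
\]
We claim that, with an absolute constant,
\be
\label{linear}
|\Psi(w)-iL|\le C{\cal R}\;.
\ee
Replace $(\eta,w)$ by $(\theta^2\eta,\theta w)$, $0<\theta\le1$, and call the result $\Psi_\theta$. Expanding the determinants gives $\Psi_\theta^2=-\theta^2(L+e_+)(L+e_-)$, with $|e_\pm|\le\theta{\cal R}$. If $|L|\le2{\cal R}$ the claim follows at once. Otherwise
\[
\Psi_\theta=\pm i\theta L\,(1+e_+/L)^{1/2}(1+e_-/L)^{1/2}\;,
\]
and by continuity the sign does not depend on $\theta$. As $\theta\to0$, each nonzero eigenvalue of $H_0$ contributes its modulus to $\Psi_\theta$. The zero eigenvalue splits into $\pm\theta\omega+O(\theta^2)$, with $\omega=L/\sum_jM_j$. In the first factor of $\Psi$ the argument of $\omega$ is taken in $[-\pi,0]$. In the second the argument of $-\omega$ is taken in $[0,\pi]$, and so equals $\arg\omega+\pi$. The product of the two roots is asymptotic to $i\theta\omega$. The sign is thus $+$, and (\ref{linear}) follows.

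By (\ref{site}) and (\ref{ks}), the contribution of ${\cal R}$ to (\ref{shifted}) is at most
\[
(1+C\ell)^t\Big[C\ell^2t+\sum_{k\ge2}\binom{t}{k}(C\ell)^k\Big]\le C\ell^2t^2\;.
\]
The term $iL$ contributes $\sum_n\int d\Lambda\,M_n\tilde k_{u_n}\prod_{j\ne n}k_{u_j}$. Replace the kernels by $\tilde k^0$ and $k^0$, one at a time. By the same bounds each of these $t^2$ replacements costs $O(\ell^2)$. Hence
\be
\label{omega}
\Omega=\ell\kappa_t+O(\ell^2t^2)\;,\qquad
\ell\kappa_t\equiv\sum_n\int d\Lambda\;M_n\,\tilde k^0_{u_n}\prod_{j\ne n}k^0_{u_j}\;,
\ee
and $|\kappa_t|\le Ct$. Together with (\ref{split}) and (\ref{overlap}) this gives (\ref{main}).

Let us evaluate $\kappa_t$. Set $\Gamma(u)=\sum_jg_ju_j^3$. By (\ref{minors}), $\sum_nM_ng_nu_n=\Gamma(u)\|u\|^{-2}\sum_nM_n$. In the $n$th term on the right we apply (\ref{ks}) with $I=\{n\}$. Then $u=s\varphi$, where $\varphi_n=1$ and $(H_0\varphi)_j=0$ for $j\ne n$. Neither $\varphi$ nor
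\[
z_n=\varphi_{n-1}+\varphi_{n+1}-V''(m_n)\qquad
(\varphi_0\equiv-\alpha\varphi_1,\ \varphi_{t+1}\equiv0)
\]
depends on $s$. With $\Gamma=\Gamma(\varphi)$, the remaining integral is
\[
\int\frac{ds}{|s|}\,\frac{is\Gamma}{2}\,
e^{-is^3\Gamma/12\hbar-\beta s^2\varphi_1^2/4\hbar}
=(12\hbar)^{1/3}|\Gamma|^{2/3}\,\Theta(\lambda)\;,
\]
where
\[
\Theta(\lambda)=\int_0^\infty\sin(s^3)\,e^{-\lambda s^2}ds\;,\qquad
\lambda=\frac{12^{2/3}\beta\varphi_1^2}{4\ell\,|\Gamma|^{2/3}}\;.
\]
We arrive at
\be
\label{kappa}
\kappa_t=12^{1/3}\sum_{n=1}^t
\E\Big[\rho(z_n)\,\frac{|\Gamma|^{2/3}}{\|\varphi\|^2}\,\Theta(\lambda)\Big]\;.
\ee
In this average $m_1$ has density $A^2$, while the $y_j$ and the $z_j$ with $j\ne n$ are independent with density $\rho$. Given these, the $g_j$ are independent and normal, as specified above.

Geometrically, $m$ is a trajectory that ends on a caustic, $\varphi$ is its Jacobi field, and $\Gamma$ is the cubic coefficient of the fold. All folds contribute with the same sign. Indeed, in the variable $s^3$, $\Theta$ is the integral of a sine against a decreasing weight, so every period gives a positive amount. The first period shows that $\Theta$ is bounded away from zero for bounded $\lambda$.

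For the lower bound on $\kappa_t$ we need $\varphi$ to be localized near $n$. Let ${\cal D}_k$ be the determinant of a $k\times k$ Jacobi matrix with diagonal $h_j+z_j$, where the $h_j$ are arbitrary real numbers and the $z_j$ are independent with density $\rho$. Then
\be
\label{stretch}
\E|{\cal D}_k|^{-1/2}\le Ce^{-ck}\;.
\ee
We include a proof, which follows the method of Ref.~\cite{kunz80}. Let $P$ be convolution with $\rho$, and let $J_p\phi(r)=|r|^{-2/p}\phi(-1/r)$, an isometry of $L^p$. The ratios $r_j={\cal D}_j/{\cal D}_{j-1}$ obey $r_{j+1}=h_{j+1}+z_{j+1}-1/r_j$. The left side of (\ref{stretch}) thus equals $(\tau_1PJ_4\cdots\tau_kPJ_41)(0)$, where the translations $\tau_j$ commute with $P$. Now $PJ_41\in L^4$, and $P$ maps $L^4$ into $L^\infty$. So it suffices to show that $PJ_4P$ has norm at most $1-c$ on $L^4$. By Jensen's inequality $(PJ_4P\phi)^2\le PJ_2P(\phi^2)$, which reduces this to the same statement for $PJ_2P$ on $L^2$.

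Suppose $\|\phi\|=1$ and $\|P\phi\|^2\ge1-\delta$. Since $P$ is the Fourier multiplier $e^{-\varepsilon^2\xi^2/2}$, the Fourier mass of $\phi$ outside $|\xi|\le1/10$ is at most $\delta/(1-e^{-\varepsilon^2/100})$. The low frequency part of $\phi$ is bounded pointwise by $(10\pi)^{-1/2}$. Both facts hold for $P\phi$ too. If $\delta$ is a small multiple of $\varepsilon^2$, then $\phi$ and $P\phi$ each have mass at most $1/3$ in $[-1,1]$. Were $\|PJ_2P\phi\|^2\ge1-\delta$, we could apply this to $\phi$ and to the normalized $J_2P\phi$. Then $P\phi$ would have mass at most $1/3$ both inside and outside $[-1,1]$, a contradiction. This proves (\ref{stretch}).

Return to (\ref{kappa}), with $m_1$ and $y$ fixed. For $j<n$ we have $1/\varphi_j={\cal D}_{n-1}/{\cal D}_{j-1}$, in terms of the leading minors of $H_0$. Given $z_1,\dots,z_{j-1}$, this is a Jacobi determinant of size $n-j$ with a shifted first entry. The case $j>n$ is symmetric. Thus
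\[
\E|\varphi_j|^{1/2}\le Ce^{-c|n-j|}\;.
\]
Given $\varphi$, the variable $\Gamma$ is normal with variance at least $2\varepsilon^2$. For $n\ge t/2$, Markov's inequality now shows that $\|\varphi\|$, $t\varphi_1^2$ and $1/|\Gamma|$ are all at most $C$ with probability at least $1/2$. On that event $z_n$ is bounded, and so is $\lambda$ if $\beta\le\ell t$. Each of these terms of (\ref{kappa}) is therefore bounded below, and $\kappa_t\ge c_0t$.

For $\beta\le\ell t\le c_2$ the errors $\hbar^{1/2}t+\ell^2t^2$ in (\ref{main}) are a small fraction of $\ell t$, and (\ref{twosided}) follows. For $\beta>\ell t$ its lower bound is trivial once $C_1\ge c_1$. Theorem 1 is proved.

\vspace{1pc}
{\em The initial stage}.
Let $q_n$ now be the central trajectory of the packet. The Gaussian approximation $\psi_n^{\rm G}$ has complex width $\xi_n=\alpha_n+i\beta_n$, with
\be
\xi_n=-\frac{1}{V_n''(q_n)+\xi_{n-1}}\;,\qquad
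\beta_n=|\xi_n|^2\beta_{n-1}\;.
\ee
Take $\hbar^{1/4}<\beta$. Then $\beta_T<\beta_{T-1}$, whence $|\alpha_T|<1$, and $\psi_T^{\rm G}$ satisfies the hypotheses of Theorem 1.

Furthermore $\beta_n=\beta/|{\cal D}_n|^2$, where ${\cal D}_n$ is the determinant of the $n$-step Hessian with $\alpha$ replaced by $\alpha+i\beta$. This determinant is affine in that entry, so dropping $i\beta$ cannot increase its modulus. Given the trajectory, the $f_j'(q_j)$ are independent with density $\rho$, and (\ref{stretch}) yields
\[
{\rm Prob}(T>n)\le C\hbar^{-1/16}e^{-cn}\;,\qquad
\E T\le\sum_{n\ge1}{\rm Prob}(T\ge n)^{1/2}\le C|\log\hbar|\;.
\]

The error committed at step $n$ is at most $\|R_n\psi^{\rm G}_{n-1}\|/\hbar$. Given the earlier kicks, $\E R_n^2(u)\le Cu^6$. The conditional mean square of this error is thus at most $C\hbar/\beta_{n-1}^3$, which does not exceed $C\hbar^{1/4}$ when $T\ge n$. By unitarity and Minkowski's inequality, with $T'=\min(T,t)$,
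\be
\label{layer}
\E\|\psi_{T'}-\psi^{\rm G}_{T'}\|^2\le
C\hbar^{1/4}\Big[\sum_{n\ge1}{\rm Prob}(T\ge n)^{1/2}\Big]^2
\le C\hbar^{1/4}\log^2\hbar\;.
\ee
Since $T$ is a stopping time, the later kicks are independent of $\psi_T^{\rm G}$. On $T<t$ we apply Theorem 1, conditionally, to the remaining $t-T$ steps. The mean square error of that stage lies between $c_1\ell(t-\E T)-C_1\hbar^{1/4}$ and $C(\ell t+\hbar^{1/4})$. Combining this with (\ref{layer}), by unitarity and the triangle inequality, proves Theorem 2.

\vspace{1pc}
{\em Semiclassical Wigner function}.
Let $W_t$ and $W_t^{\rm sc}$ be the Wigner functions of $\psi_t$ and $\psi_t^{\rm sc}$, and let $d=\|\psi_t-\psi_t^{\rm sc}\|$. The operators $|\psi_t\rangle\langle\psi_t|$ and $|\psi_t^{\rm sc}\rangle\langle\psi_t^{\rm sc}|$ differ by at most $d(2+d)$ in trace norm, hence also in Hilbert--Schmidt norm. The latter is proportional to the $L^2$ norm in phase space. For $t\le c\,\hbar^{-1/3}$ and small $\hbar$, Theorem 2 gives
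\be
\E\,\frac{\|W_t-W_t^{\rm sc}\|_{L^2}}{\|W_t\|_{L^2}}
\le C\,(\hbar^{1/3}t+\hbar^{1/4}\log^2\hbar)^{1/2}\;.
\ee
For $t\ll\hbar^{-1/3}$ and most realizations of the force, the real manifold and its amplitude therefore determine the whole Wigner function, fringes included. The same bound holds in trace norm for the averaged density matrix. For the present noise, this justifies describing a decohering state by an ensemble of WKB states, as suggested in Ref.~\cite{maia08} for rigid random translations.

\vspace{1pc}
{\em Concluding remarks}.
We have shown that, in kicked systems with weak smooth noise, a Gaussian wavepacket becomes a WKB state in a logarithmic time and is then propagated by standard TDWKB until $t\sim\hbar^{-1/3}$. The leading error is the interference between the two branches of each fold. It is positive and accumulates at a rate of order $\hbar^{1/3}$ per kick, in agreement with the picture of Ref.~\cite{sepulveda92}.

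The noise enters in two ways. It controls the frequency of nearly degenerate trajectories, and it makes distant branches orthogonal on average. The argument does not cover $\varepsilon=0$, and the breaktime of the strictly deterministic KHO remains open. The lower bound concerns the mean square error of the primitive sum (\ref{wkb}). It does not exclude that Airy-type corrections at the folds extend the approximation to longer times.

\begin{thebibliography}{99}

\bibitem{berry79}
M. V. Berry and N. L. Balazs, J. Phys. A {\bf 12}, 625 (1979).

\bibitem{littlejohn92}
R. G. Littlejohn, J. Stat. Phys. {\bf 68}, 7 (1992).

\bibitem{maia08}
R. N. P. Maia, F. Nicacio, R. O. Vallejos, and F. Toscano, Phys. Rev. Lett. {\bf 100}, 184102 (2008); arXiv:0707.2423.

\bibitem{tomsovic91}
S. Tomsovic and E. J. Heller, Phys. Rev. Lett. {\bf 67}, 664 (1991); Phys. Rev. E {\bf 47}, 282 (1993).

\bibitem{silvestrov02}
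P. G. Silvestrov and C. W. J. Beenakker, arXiv:nlin/0111042; S. Tomsovic and E. J. Heller, arXiv:nlin/0205065.

\bibitem{sepulveda92}
M. A. Sep\'ulveda, S. Tomsovic, and E. J. Heller, Phys. Rev. Lett. {\bf 69}, 402 (1992).

\bibitem{combescure97}
M. Combescure and D. Robert, Asymptot. Anal. {\bf 14}, 377 (1997).

\bibitem{hagedorn00}
G. A. Hagedorn and A. Joye, Ann. Henri Poincar\'e {\bf 1}, 837 (2000).

\bibitem{schubert12}
R. Schubert, R. O. Vallejos, and F. Toscano, J. Phys. A {\bf 45}, 215307 (2012); arXiv:1112.4056.

\bibitem{taboada26}
R. Taboada, arXiv:2602.22834.

\bibitem{schubert07}
R. Schubert, arXiv:0705.0134.

\bibitem{faure15}
F. Faure and M. Tsujii, Ast\'erisque {\bf 375} (2015); arXiv:1206.0282.

\bibitem{hernandez23}
F. Hern\'andez, D. Ranard, and C. J. Riedel, arXiv:2306.13717; arXiv:2307.05326.

\bibitem{galkowski24}
J. Galkowski, Z. Huang, and M. Zworski, arXiv:2403.09345.

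\bibitem{heller75}
E. J. Heller, J. Chem. Phys. {\bf 62}, 1544 (1975).

\bibitem{miller70}
W. H. Miller, J. Chem. Phys. {\bf 53}, 3578 (1970).

\bibitem{aizenman93}
M. Aizenman and S. Molchanov, Commun. Math. Phys. {\bf 157}, 245 (1993).

\bibitem{azais09}
J.-M. Aza\"{\i}s and M. Wschebor, {\em Level Sets and Extrema of Random Processes and Fields} (Wiley, Hoboken, 2009), Theorems 6.2 and 6.4 and Proposition 6.11.

\bibitem{kunz80}
H. Kunz and B. Souillard, Commun. Math. Phys. {\bf 78}, 201 (1980).

\end{thebibliography}

\end{document}
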